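\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=27mm,right=27mm,top=26mm,bottom=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Intersecting integer partitions by counting]{Intersecting integer partitions:\\ a short counting proof of the cubic star bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Person and Schweser proved that, for $A>24$, large $k$ and $n\ge Ak^3$, no $t$-intersecting family of partitions of $n$ into $k$ parts is larger than the family of those with at least $t$ ones. Their argument rests on the Szekeres--Canfield asymptotic formula and on a theorem of Kupavskii obtained by iterated peeling. We give a short, self-contained proof that uses neither. It consists of one injection between partitions and one count of minimal sets. It recovers the equality and stability statements, and it works for all $k\ge16$ and $n\ge\frac{16}{3}k^3$. We also give an elementary proof of their theorem on counterexamples at $n=\lfloor tk^2/3\rfloor$.
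\end{abstract}
\maketitle

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if $|F\cap G|\ge t$ for all members $F$ and $G$, equal or not. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that, for large $n$, a largest such family of $k$-subsets of an $n$-set is obtained by fixing $t$ elements. Frankl~\cite{Frankl} and Wilson~\cite{Wilson} found the exact range of $n$ in which this is true, and Ahlswede and Khachatrian~\cite{AK} determined the maximum for all parameters.

Borg~\cite{Borg} posed the corresponding problem for integer partitions. Let $P_{n,k}$ be the set of multisets of $k$ positive integers with sum $n$, and let $p(n,k)=|P_{n,k}|$. Call $\cF\subseteq P_{n,k}$ \emph{$t$-intersecting} if any two of its members share at least $t$ parts, with repeated parts counted. For a multiset $Q$ of $t$ positive integers, the members of $P_{n,k}$ that contain $Q$ form the \emph{full $t$-star} with centre $Q$. Subfamilies of full $t$-stars are \emph{trivial}, and all other families are \emph{nontrivial}. When $Q$ consists of $t$ ones we get the \emph{canonical star} $\cT_{n,k,t}$, which has $p(n-t,k-t)$ members.

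Borg showed that the canonical star is a largest $t$-intersecting family when $n\ge3tk^5$. Person and Schweser~\cite[Theorem~1.1]{PS} lowered the threshold to $Ak^3$ for any fixed $A>24$ and $k\ge k_0(A)$. They also described the extremal families, and showed for $A>48$ that a nontrivial family has at most half the maximum size. We give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}[Cubic star range]\label{thm:main}
Let $k\ge16$, $1\le t<k$ and $n\ge\frac{16}{3}k^3$, and let $\cF\subseteq P_{n,k}$ be $t$-intersecting. Then
\[
 |\cF|\le p(n-t,k-t),
\]
and the families attaining this bound are exactly the full $t$-stars of maximum size. For $k\ge t+3$ the only one is $\cT_{n,k,t}$. If $n\ge\frac{36}{5}k^3$ and $\cF$ is nontrivial, then $|\cF|\le\frac12p(n-t,k-t)$.
\end{theorem}

A remark in~\cite{PS} extends the size bound and the equality case to $A>2e$ by means of a theorem of Wen and Lv~\cite{WL1}. Since $16/3<2e$, that range is covered as well.

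The second theorem of~\cite{PS} shows that the order $k^3$ cannot be lowered uniformly in $t$. It too was derived from the Szekeres--Canfield formula, and we reprove it by counting.

\begin{theorem}[Counterexamples at every scale~{\cite[Theorem~1.2]{PS}}]\label{thm:lower}
Let $k$ be sufficiently large, $1\le t\le\lceil k/4\rceil$ and $n=\lfloor tk^2/3\rfloor$. Let $\cF_{n,k,t}$ consist of the partitions in $P_{n,k}$ in which at least $t+1$ of the values $1,\ldots,t+2$ occur. Then $\cF_{n,k,t}$ is $t$-intersecting and $|\cF_{n,k,t}|>p(n-t,k-t)$.
\end{theorem}

\subsection*{Proof strategy.}
As in~\cite{PS}, we encode partitions as sets, show that the maximum degrees of the resulting hypergraph decay quickly, and deduce that nontrivial families are small. We replace the proofs of the last two steps.

In~\cite{PS} the decay comes from Szekeres' formula~\cite{Szekeres} in Canfield's uniform version~\cite{Canfield}. This requires derivative estimates for an implicitly defined exponent, and separate arguments in the ranges where those are not used. Here the decay follows from the single inequality
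\[
 (N-1)\,p(N-1,L-1)\le L(L-1)\,p(N,L),
\]
which we prove by an injection. The injection is a variant of the classical double count behind the identity $np(n)=\sum_{i,j\ge1}i\,p(n-ij)$ used by Erd\H{o}s~\cite{Erdos}. Borg's elementary estimate for this ratio~\cite[Lemma~2.2]{Borg} is weaker by a factor of order $L$.

For the last step, \cite{PS} quotes a theorem of Kupavskii~\cite{Kup1}. Its proof, like the sharpening in~\cite{WL1}, uses the peeling procedure of Kupavskii and Zakharov~\cite{KZ}. There one repeatedly removes the largest sets of a family and shrinks the remaining ones, and the round in which the family becomes trivial needs its own argument. We instead pass once to a maximal family and count its minimal members of each size.

The ingredients of this count are known. Bounding minimal members by branching goes back to Erd\H{o}s and Lov\'asz~\cite{EL}; see Frankl and Wang~\cite[Section~4]{FW} for $t$-intersecting families. Sorting sets by their traces on two fixed members is an idea from Kupavskii's analysis of peeling~\cite{Kup2}, and a pair with smallest intersection is also used in~\cite{KKLS}. Closest to our argument is~\cite[Section~2]{WL2}, where Wen and Lv start peeling from the minimal $t$-covers and apply Kupavskii's count in each round. Our observation is that the count, applied to each size class of one fixed family, is already strong enough, so that no rounds are needed.

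\subsection*{Organization}
Section~\ref{sec:tools} contains the encoding and the count of minimal sets, and Section~\ref{sec:ratio} contains the injection. They are combined in Section~\ref{sec:upper} to give Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:lower}. We close with some remarks in Section~\ref{sec:conclude}. None of the cited results is used in the proofs.

\subsection*{Statement on AI use.}
This note was written by the AI system Claude. No proof relies on machine computation.

\section{Occurrence labels and minimal sets}\label{sec:tools}

For a family $\cA$ of subsets of a finite set $\Omega$, put
\[
 \cA[X]=\{F\in\cA:X\subseteq F\},\qquad \Delta_s(\cA)=\max_{|X|=s}|\cA[X]|.
\]
We call a $t$-intersecting family of sets \emph{nontrivial} if no $t$-set lies in all its members.

\subsection{Maximum degrees}
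Let $m_\lambda(a)$ be the number of parts of $\lambda$ equal to $a$. We use Borg's encoding~\cite{Borg} of a partition by its \emph{occurrence labels}:
\[
 S_\lambda=\{(a,i):1\le i\le m_\lambda(a)\},\qquad
 \cA_{n,k}=\{S_\lambda:\lambda\in P_{n,k}\}.
\]
The members of $\cA_{n,k}$ are $k$-subsets of $[n]\times[k]$. The set $S_\lambda$ determines $\lambda$, and $|S_\lambda\cap S_\mu|$ is the number of parts shared by $\lambda$ and $\mu$. For a set $X$ of labels, let $Q_X$ be the multiset of its first coordinates. If $X\subseteq S_\lambda$, then $\lambda$ contains $Q_X$. Hence a nontrivial $t$-intersecting family of partitions is encoded by a nontrivial $t$-intersecting family of sets.

The following facts are also due to Borg~\cite[Lemma~3.2]{Borg}.

\begin{lemma}[Stars and degrees]\label{lem:degrees}
Let $1\le s<k$ and $n\ge k+3$. Every full $s$-star has at most $p(n-s,k-s)$ members, and if $k-s\ge3$, only the canonical one has that many. Moreover, $\Delta_s(\cA_{n,k})=p(n-s,k-s)$ and $\Delta_k(\cA_{n,k})=1$.
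\end{lemma}

\begin{proof}
Deleting the centre shows that a full $s$-star has $p(n-\sigma,k-s)$ members, where $\sigma\ge s$ is the sum of the centre. Only the canonical star has $\sigma=s$. Adding $1$ to a largest part maps $P_{N-1,L}$ injectively into $P_{N,L}$, so $p(N-1,L)\le p(N,L)$. The inequality is strict for $L\ge3$ and $N\ge L+3$, because the image misses the partition $(1,\ldots,1,b,a,a)$ with $b\in\{1,2\}$ and $a\ge2$. This proves the claims about stars.

If $|X|=s$, the partitions encoded in $\cA_{n,k}[X]$ lie in the star with centre $Q_X$. For $X=\{(1,1),\ldots,(1,s)\}$ they form the canonical star. This gives $\Delta_s$, and $\Delta_k=1$ because $\cA_{n,k}$ is nonempty and $k$-uniform.
\end{proof}

\subsection{Weak spreadness without peeling}

\begin{definition}[Kupavskii~\cite{Kup1}]
We say that a family $\cA$ of $k$-sets is \emph{weakly $(r,t)$-spread} when $\Delta_{t+j}(\cA)\le r^{-j}\Delta_t(\cA)$ for $1\le j\le k-t$.
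\end{definition}

\begin{lemma}[Counting minimal members]\label{lem:minimal}
Let $\cG$ be maximal among the $t$-intersecting families of subsets of $\Omega$ of size at most $k$. For $0\le j\le k-t$, let $\cB_j$ be the set of inclusion-minimal members of $\cG$ that have size $t+j$. Then $|\cB_j|\le\binom{2j}{j}k^j$.
\end{lemma}

\begin{proof}
We first show, by downward induction on $|X|$, that
\begin{equation}\label{eq:branch}
 |\cB_j[X]|\le k^{t+j-|X|}\qquad\text{whenever } t\le|X|\le t+j.
\end{equation}
This is clear for $|X|=t+j$. If $|X|<t+j$ and $\cB_j[X]\ne\varnothing$, then $X$ is a proper subset of a minimal member, so $X\notin\cG$. By maximality, $|X\cap G|<t$ for some $G\in\cG$. Every member of $\cB_j[X]$ therefore contains one of the at most $k$ elements $x\in G\setminus X$. Applying \eqref{eq:branch} to the sets $X\cup\{x\}$ completes the induction.

We may assume $\cB_j\ne\varnothing$. Choose $B_1,B_2\in\cB_j$, possibly equal, with $s=|B_1\cap B_2|$ as small as possible. Then $s\ge t$, so $B_1\setminus B_2$ and $B_2\setminus B_1$ both have size $h=t+j-s\le j$. Suppose that $B\in\cB_j$ misses exactly $i$ elements of $B_1\cap B_2$. As $B$ meets each of $B_1$ and $B_2$ in at least $s$ elements, it contains at least $i$ elements of $B_1\setminus B_2$ and at least $i$ elements of $B_2\setminus B_1$. Thus $i\le h$, and $B$ contains one of $\binom si\binom hi^2$ specified sets of size $(s-i)+2i=s+i$. By \eqref{eq:branch} and $\binom si\le k^i$,
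\[
 |\cB_j|\le\sum_{i=0}^h\binom si\binom hi^2k^{h-i}
 \le k^h\sum_{i=0}^h\binom hi^2=\binom{2h}{h}k^h\le\binom{2j}{j}k^j.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:spread}
Let $1\le t<k$ and $r>4k$, and let $\cA$ be a nonempty weakly $(r,t)$-spread family of $k$-sets. If $\cF\subseteq\cA$ is $t$-intersecting and nontrivial, then
\[
 |\cF|<\bigl((1-4k/r)^{-1/2}-1\bigr)\Delta_t(\cA).
\]
\end{corollary}

\begin{proof}
Extend $\cF$ to a family $\cG$ as in Lemma~\ref{lem:minimal}. A $t$-set in $\cG$ would lie in every member of $\cF$, so $\cB_0=\varnothing$. Each member of $\cF$ contains a minimal member of $\cG$, and hence
\[
 |\cF|\le\sum_{j=1}^{k-t}|\cB_j|\,\Delta_{t+j}(\cA)
 <\Delta_t(\cA)\sum_{j\ge1}\binom{2j}{j}\Bigl(\frac kr\Bigr)^j.
\]
By the binomial series, the last sum equals $(1-4k/r)^{-1/2}-1$.
\end{proof}

\section{An injection for partition ratios}\label{sec:ratio}

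\begin{lemma}[Consecutive ratios]\label{lem:ratio}
For all integers $N\ge L\ge2$,
\[
 (N-1)\,p(N-1,L-1)\le L(L-1)\,p(N,L).
\]
\end{lemma}

\begin{proof}
Choose $\mu\in P_{N-1,L-1}$, a label $(a,i)\in S_\mu$ and an integer $b$ with $0\le b<a$. The parts of $\mu$ sum to $N-1$, so there are $(N-1)\,p(N-1,L-1)$ choices in all. Lower $i$ copies of $a$ in $\mu$ to $a'=a-b$, and call the result $\nu$. Note that $(a',i)\in S_\nu$. Adjoin the part $c=ib+1$ to $\nu$ to obtain $\lambda\in P_{N,L}$, and record $\lambda$, $c$ and $(a',i)$.

The record determines the choice: $b=(c-1)/i$ and $a=a'+b$, while $\mu$ arises from $\lambda$ by deleting a part $c$ and raising $i$ copies of $a'$ to $a$. For each $\lambda$ there are at most $L$ possible values of $c$. These data fix $\nu$, which leaves $|S_\nu|=L-1$ possibilities for $(a',i)$. So there are at most $L(L-1)\,p(N,L)$ records.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

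\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degrees}, all assertions hold for trivial families. It remains to show that a nontrivial $\cF$ has fewer than $p(n-t,k-t)$ members, and at most half that many when $n\ge\frac{36}5k^3$. Any $k-1$ parts determine a member of $P_{n,k}$, so for $t=k-1$ every $t$-intersecting family is trivial. We may thus assume $t\le k-2$.

Let $A\in\{\frac{16}{3},\frac{36}{5}\}$ satisfy $n\ge Ak^3$. Put $r=Ak$ and $\Delta_s=\Delta_s(\cA_{n,k})$. For $t\le s\le k-2$ we have $n-s-1\ge n-k\ge Ak^2(k-1)$, so Lemmas~\ref{lem:degrees} and~\ref{lem:ratio} give
\begin{equation}\label{eq:decay}
 \frac{\Delta_s}{\Delta_{s+1}}=\frac{p(n-s,k-s)}{p(n-s-1,k-s-1)}
 \ge\frac{Ak^2(k-1)}{(k-s)(k-s-1)}\ge r.
\end{equation}
Hence $\Delta_{t+j}\le r^{-j}\Delta_t$ for $0\le j<k-t$. For $s=k-2$, the first inequality in \eqref{eq:decay} reads $\Delta_{k-2}\ge Ak^2(k-1)/2$, and this is at least $r^2$ because $k-1\ge15>2A$. Therefore $\Delta_k=1\le r^{-2}\Delta_{k-2}\le r^{-(k-t)}\Delta_t$, and $\cA_{n,k}$ is weakly $(r,t)$-spread. Corollary~\ref{cor:spread} yields
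\[
 |\cF|<\bigl((1-4/A)^{-1/2}-1\bigr)\,p(n-t,k-t).
\]
The factor in front equals $1$ for $A=\frac{16}3$ and $\frac12$ for $A=\frac{36}5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $p_d(m)$ count the partitions of $m$ whose parts are at most $d$, with $p_d(0)=1$ and $p_d(m)=0$ for $m<0$. For $d\ge1$ it is nondecreasing in $m$, and we have the standard identities
\begin{equation}\label{eq:standard}
 p(m+d,d)=p_d(m),\qquad p_d(m)=p_{d-1}(m)+p_d(m-d).
\end{equation}
If $f(m)$ counts the partitions of $m$ with parts in a set $D$, then
\begin{equation}\label{eq:weight}
 mf(m)=\sum_{i\in D}i\sum_{j\ge1}f(m-ij).
\end{equation}
Indeed, both sides add up all parts of these partitions, since $f(m-ij)$ of them carry the label $(i,j)$.

\subsection{Two comparisons}

\begin{lemma}\label{lem:compare}
For all integers $d\ge2$ and $m\ge1$,
\begin{align}
 p_d(m)&\le\Bigl(\frac32+\frac{m}{d(d-1)}\Bigr)p_{d-1}(m),\label{eq:lower-d}\\
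 p_d(m)&\le\Bigl(1+\frac{d+\log d}{m}\Bigr)p_d(m-1).\label{eq:lower-m}
\end{align}
\end{lemma}

\begin{proof}
Put $f=p_{d-1}$ and $\Sigma=\sum_{a\le m}f(a)$. Cutting this sum into blocks of length $i$ and using monotonicity, we get
\[
 i\sum_{j\ge1}f(m-ij)\le\Sigma\le i\sum_{j\ge0}f(m-ij)\qquad(i\ge1).
\]
Summed over $1\le i\le d-1$, the second inequality and \eqref{eq:weight} give $(d-1)\Sigma\le\bigl(m+\binom d2\bigr)f(m)$. The first, with $i=d$, gives $p_d(m)=\sum_{j\ge0}f(m-dj)\le f(m)+\Sigma/d$. Together they prove \eqref{eq:lower-d}.

Next, $g(a)=p_d(a)-p_d(a-1)$ counts the partitions of $a$ with parts in $\{2,\ldots,d\}$. Adjoining a part shows that $g(a)\le g(a+s)$ for $2\le s\le d$. For $2\le i\le d$ we therefore have $(i-1)g(a)\le\sum_{s=0}^{i-1}g(a+s)$, the term $s=1$ being nonnegative. Consequently,
\[
 (i-1)\sum_{j\ge1}g(m-ij)\le\sum_{a<m}g(a)=p_d(m-1).
\]
Now \eqref{eq:weight} gives $mg(m)\le p_d(m-1)\sum_{i=2}^d\frac{i}{i-1}\le(d+\log d)\,p_d(m-1)$, which is \eqref{eq:lower-m}.
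\end{proof}

\subsection{The size of the construction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each member of $\cF_{n,k,t}$ omits at most one of the values $1,\ldots,t+2$, so any two share at least $t$ of them. Put
\[
 d=k-t,\qquad m=n-k,\qquad E=\binom{t+2}{2},\qquad M=m-E.
\]
The canonical star has $p_d(m)$ members. We count $\cF_{n,k,t}$ as in~\cite{PS}. Deleting the prescribed parts and using \eqref{eq:standard}, we see that $p_{d-2}(M)$ members of $P_{n,k}$ contain all of $1,\ldots,t+2$. Likewise, $p_{d-1}(M+i-1)\ge p_{d-1}(M)$ members contain all these values except possibly $i$. Hence, by \eqref{eq:standard} and \eqref{eq:lower-d},
\begin{align*}
 |\cF_{n,k,t}|&\ge(t+2)\,p_{d-1}(M)-(t+1)\,p_{d-2}(M)\\
 &=p_d(M)-p_d(M-d)+(t+1)\,p_{d-1}(M-d+1)\\
 &\ge p_d(M)+(\kappa-1)\,p_d(M-d),
 \qquad\text{where }\kappa=\frac{t+1}{\frac32+\frac{m}{d(d-1)}}.
\end{align*}
Let $\gamma=(d+\log d)/(M-d)$. By \eqref{eq:lower-m}, $p_d(x-1)\ge e^{-\gamma}p_d(x)$ for all $x>M-d$. So, provided that $\kappa\ge1$,
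\[
 R:=\frac{|\cF_{n,k,t}|}{p_d(m)}\ge e^{-\gamma E}\bigl(1+(\kappa-1)e^{-\gamma d}\bigr).
\]

In what follows $k\to\infty$, and all error terms are uniform in $t$. Let $\beta=t/k\le\frac14+o(1)$. Since $k+E+d=O(tk)$, both $m$ and $M-d$ are $(1+o(1))tk^2/3$. Thus
\[
 \gamma=(3+o(1))\frac{1-\beta}{tk},\qquad
 \frac{m}{d(d-1)}=(1+o(1))\frac{t}{3(1-\beta)^2}.
\]

If $t\le\sqrt k$, then $\beta=o(1)$, $\gamma E=o(1)$ and $\gamma d\le3+o(1)$. Also $\kappa=(1+o(1))\frac{6(t+1)}{2t+9}\ge\frac{12}{11}-o(1)$. This gives $R\ge1+e^{-3}/11-o(1)$.

If $t>\sqrt k$, then $\gamma d=o(1)$ and $\gamma E=\frac32\beta(1-\beta)+o(1)\le\frac9{32}+o(1)$. Also $\kappa=3(1-\beta)^2+o(1)\ge\frac{27}{16}-o(1)$. This gives $R\ge\frac{27}{16}e^{-9/32}-o(1)\ge\frac{27}{16}\cdot\frac{23}{32}-o(1)$.

In both cases $R>1$ once $k$ exceeds an absolute constant.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

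Corollary~\ref{cor:spread} does not involve partitions. It shows that every largest $t$-intersecting subfamily of a weakly $(r,t)$-spread family of $k$-sets is a star as soon as $r\ge\frac{16}3k$. The conditions in~\cite{Kup1} and~\cite{WL1} have $24k$ and $2ek$ in place of $\frac{16}{3}k$.

Person and Schweser have announced a proof of the star bound for $n\ge Ctk^2$~\cite[Section~7]{PS}, and we do not obtain that range. For small $t$, Lemma~\ref{lem:ratio} then gives spreadness only of order $t$, whereas Corollary~\ref{cor:spread} needs order $k$.

\begin{thebibliography}{99}

\bibitem{AK} R.~Ahlswede and L.~H.~Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. \textbf{18} (1997), 125--136.

\bibitem{Borg} P.~Borg, \emph{Intersecting integer partitions}, Australas. J. Combin. \textbf{66} (2016), 265--275.

\bibitem{Canfield} E.~R.~Canfield, \emph{From recursions to asymptotics: on Szekeres' formula for the number of partitions}, Electron. J. Combin. \textbf{4} (1997), no.~2, R6.

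\bibitem{Erdos} P.~Erd\H{o}s, \emph{On an elementary proof of some asymptotic formulas in the theory of partitions}, Ann. of Math. (2) \textbf{43} (1942), 437--450.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 313--320.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, pp.~609--627.

\bibitem{Frankl} P.~Frankl, \emph{The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$}, Combinatorics, Colloq. Math. Soc. J\'anos Bolyai, vol.~18, North-Holland, 1978, pp.~365--375.

\bibitem{FW} P.~Frankl and J.~Wang, \emph{Intersections and distinct intersections in cross-intersecting families}, arXiv:2205.00109.

\bibitem{KKLS} N.~Keller, A.~Kupavskii, N.~Lifshitz and O.~Sheinfeld, \emph{A complete intersection theorem for large permutation groups}, arXiv:2607.00318.

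\bibitem{Kup1} A.~Kupavskii, \emph{Erd\H{o}s--Ko--Rado type results for partitions via spread approximations}, arXiv:2309.00097.

\bibitem{Kup2} A.~Kupavskii, \emph{An almost complete $t$-intersection theorem for permutations}, arXiv:2405.07843.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. \textbf{445} (2024), 109653.

\bibitem{PS} Y.~Person and T.~Schweser, \emph{Intersecting integer partitions: star bounds and counterexamples at every scale}, arXiv:2610.01747.

\bibitem{Szekeres} G.~Szekeres, \emph{Some asymptotic formulae in the theory of partitions (II)}, Quart. J. Math. Oxford (2) \textbf{4} (1953), 96--111.

\bibitem{WL1} J.~Wen and B.~Lv, \emph{A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability}, arXiv:2607.03315.

\bibitem{WL2} J.~Wen and B.~Lv, \emph{Structure of large $t$-intersecting families I: Stability for the Hilton--Milner--Frankl theorem}, arXiv:2608.14197.

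\bibitem{Wilson} R.~M.~Wilson, \emph{The exact bound in the Erd\H{o}s--Ko--Rado theorem}, Combinatorica \textbf{4} (1984), 247--257.

\end{thebibliography}
\end{document}
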